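\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
{\bfseries NOTES ON WAVE EQUATIONS WHOSE MATRICES HAVE FINITELY MANY PRODUCTS.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{minipage}{130mm}
\centerline{\bf Abstract}
We classify, in every dimension, the covariant first-order wave equations with
Hermitian matrices that generate a finite semigroup. Neither anticommutation,
invertibility nor a value of the spin is assumed. In four dimensions there are
exactly seven nontrivial irreducible equations, with 4, 5, 7, 7, 10, 11 and 15
components. All have spin at most one. With five generators there are twelve.\\
{\bf Key-words:} finite groups, finite semigroups, irreducible representations,
spin, wave equations.
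\end{minipage}

\begin{center}
\large\bf Introduction
\end{center}

The products of the Dirac matrices form a finite set. One may ask how far this
property alone restricts a wave equation. Kosmachev \cite{Ko} enumerated five
groups with four generators and three groups with five generators, described
their subgroups, and attached lepton equations to them. His enumeration assumes
spin $1/2$ and invertible generators which pairwise commute or anticommute.
Under the commutation assumption the algebra is well understood for any number
of generators \cite{Sa,GH,Cu}. But that assumption is close to the conclusion,
and invertibility excludes even the Duffin--Kemmer equations \cite{Ke}.

In this article the enumeration is carried out without these assumptions. We
keep covariance and the Hermitian normalization of the matrices, and require
that their products form a finite set. The result is a complete list in every
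dimension. It consists of the Dirac matrices and of truncations of the
Dirac--K\"ahler operator \cite{Ka,Kr}. The bound on the spin and the
Klein--Gordon equation are consequences. So is covariance, if finiteness is
required in every orthonormal frame. The equations themselves are known, or are
evident truncations of a known one. What is new, to our knowledge, is the proof
that there are no others.

Two earlier classifications are close to ours. Gel'fand and Yaglom \cite{GY}
characterized the Dirac and Duffin--Kemmer equations, among those with a
diagonalizable time matrix, by definiteness of the charge or of the energy
(see \cite{Pl}). We impose neither condition. Neal and Russo \cite{NR} obtained
creation operators on antisymmetric tensors from Hilbertian operator spaces
closed under the Jordan triple product. We do not assume such closure.

\section{Products of matrices and exterior forms}

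Let $n\ge2$. A {\it system} is a linear map $p\mapsto\beta(p)$ from
$\mathbb R^n$ to the operators on a finite-dimensional complex space $V$. A
{\it frame} is an orthonormal basis $e_1,\dots,e_n$ of $\mathbb R^n$, and
$\beta_\mu=\beta(e_\mu)$. A {\it word} is a nonempty product of the $\beta_\mu$
of one frame. The system is {\it Hermitian} if all $\beta(p)$ are Hermitian for
some positive inner product. Irreducibility and equivalence refer to the
operators $\beta(p)$. A {\it Clifford system} is one with $\beta(p)^2=|p|^2$. As
is well known, there is one irreducible Clifford system for even $n$, and there
are two for odd $n$. All projectors below are orthogonal. An operator $u$ is a
{\it partial isometry} if $u^\dagger u$ is a projector.

\medskip
{\bf Ladders.} Let $\Lambda=\bigoplus_j\Lambda^j$ be the exterior algebra of
$\mathbb C^n$, with orthonormal basis $e_I$, $I\subset\{1,\dots,n\}$. Put
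$\eps(p)x=p\wedge x$ and $\iota(p)=\eps(p)^\dagger$, so that
$\eps(p)\iota(p)+\iota(p)\eps(p)=|p|^2$. For $0\le a\le b\le n$ the {\it ladder}
$L[a,b]$ is the Hermitian system
\begin{equation}\label{ladder}
V=\Lambda^a\oplus\dots\oplus\Lambda^b,\qquad \beta(p)=\eps(p)+\iota(p),
\end{equation}
where terms of degree $a-1$ and $b+1$ are deleted. The ladder $L[a,a]$ is zero,
and $L[0,n]$ is a Clifford system.

Identify $\Lambda$ with the Clifford algebra, so that $\eps(p)+\iota(p)$ is left
multiplication by $p$. Let $R$ be right multiplication by $e_1\cdots e_n$. It is
unitary and commutes with rotations. Moreover,
\begin{equation}\label{R}
Re_I=\pm e_{I^c},\quad R^2=(-1)^{n(n-1)/2},\quad
R\eps(p)=\iota(p)R,\quad R\iota(p)=\eps(p)R .
\end{equation}
Hence $L[a,b]\cong L[n-b,n-a]$. If $a+b=n$, the two eigenspaces of $R$ are
subsystems $L^\pm[a,b]$. They have equal dimensions, since $\tr R=0$.

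\medskip
{\bf Lemma 1.} {\it The systems $L[a,b]$ with $0\le a<b$, $a+b<n$, and
$L^\pm[a,n-a]$ with $1\le a<n/2$, are irreducible, pairwise inequivalent and not
Clifford. Every ladder with $a<b$, other than $L[0,n]$, is equivalent to one of
the former or to the sum of a pair of the latter.}

{\it Proof.} The last statement follows from (\ref{R}). By (\ref{R}) we may also
take $a\ge1$ in each ladder considered. A ladder with $a<b$ is generated by any
one $e_I$. The operators $1-\beta_\mu^2$ are diagonal. The set of $\mu$ for which
$1-\beta_\mu^2$ fixes $e_K$ is $K$ in the lowest degree, $K^c$ in the highest
degree, and empty in between. Fix $I$ with $|I|=a$. An intertwiner
$L[a,b]\to L[a',b']$, $a'<b'$, is therefore determined by the image of $e_I$,
which has the form
\[
x\,e_I+y\,e_{I^c},\qquad x=0\ \text{unless}\ a'=a,\qquad
y=0\ \text{unless}\ b'=n-a .
\]
So the commutant of $L[a,b]$ is scalar if $a+b\ne n$, and is spanned by $1$ and
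$R$ if $a+b=n$. This proves irreducibility and $L^+\not\cong L^-$.

Suppose that two ladders have a common constituent. By the formula above and
(\ref{R}) we may assume $a'=a$. If $b<b'$, take $D$ disjoint from $I$ with
$|D|=b+1-a$. The word $\prod_{\mu\in D}\beta_\mu$ kills $e_I$ in $L[a,b]$. In
$L[a,b']$ it sends $xe_I+ye_{I^c}$ to
$\pm xe_{I\cup D}\pm ye_{I^c\setminus D}$. Thus $x=y=0$, a contradiction. By
symmetry $b=b'$. Finally, the formula with $(a',b')=(0,n)$ gives $x=y=0$, and
$L[0,n]$ contains every irreducible Clifford system. $\square$

\medskip
{\bf Partial isometries.} In Lemmas 2 and 3 the system is Hermitian and
satisfies the condition
\begin{center}
(P)\quad in every frame, every word of length at most $n$ is a partial isometry.
\end{center}
Put $N(p)=|p|^2-\beta(p)^2$. For $|p|=1$ this is the projector onto
$\ker\beta(p)$. In a given frame let $N_\mu=N(e_\mu)$, and let $\cA$ be the
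algebra generated by $1,N_1,\dots,N_n$. The next lemma rests on an observation of
Halmos and Wallen \cite{HW}; see also \cite{PR}.

\medskip
{\bf Lemma 2.} {\it The algebra $\cA$ is commutative. Let $w$ be a word of length
at most $n-2$, and let $E,E',Q,Q'\in\cA$ be projectors. Then $QwE$ is a partial
isometry, and}
\begin{align}
(QwE)^\dagger(QwE')&=0\quad\text{if } EE'=0,\label{o1}\\
(QwE)(Q'wE)^\dagger&=0\quad\text{if } QQ'=0.\label{o2}
\end{align}

{\it Proof.} Let $u$, $v$ and $uv$ be partial isometries, and put $A=u^\dagger u$,
$B=vv^\dagger$. Then $BAB=v(uv)^\dagger(uv)v^\dagger$ is a projector. For
$X=BA(1-B)$ we get $XX^\dagger=BAB-(BAB)^2=0$. Hence $BA=BAB=AB$.

The choice $u=\beta_\mu$, $v=\beta_\nu$ shows that $\cA$ is commutative. The
choices $u=w$ and $u=\beta_\nu w$, with $v=\beta_\mu$, show that $w^\dagger w$ and
$w^\dagger\beta_\nu^2w$ commute with $\cA$. The same holds for the reversed word
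$w^\dagger$. Since $ww^\dagger$ commutes with $\cA$, the map
$A\mapsto w^\dagger Aw$ is multiplicative on $\cA$. So all of $w^\dagger\cA w$
commutes with $\cA$, and likewise $w\cA w^\dagger$ does. In particular
$w^\dagger Qw$ and $wEw^\dagger$ are projectors commuting with $\cA$. The three
assertions follow. $\square$

\medskip
{\bf Lemma 3.} {\it There are Hilbert spaces $F_k$ and an orthogonal
decomposition $V=V_0\oplus\dots\oplus V_n$ such that
$V_k\cong\Lambda^k\otimes F_k$ and $N(p)=\eps(p)\iota(p)\otimes1$ on $V_k$, for all
$p$.}

{\it Proof.} Fix a frame and write
$N(p)=\sum p_\mu^2N_\mu+\sum_{\mu<\nu}p_\mu p_\nu Y_{\mu\nu}$, with
$Y_{\nu\mu}=Y_{\mu\nu}$. By Lemma 2, $N(p)$ and $N(q)$ commute whenever $p\perp q$.
So any two of the coefficients $N_\mu$, $Y_{\mu\nu}$ with disjoint sets of
indices commute. Comparing coefficients in $N(p)^2=|p|^2N(p)$ gives, for distinct
$\mu,\nu,\lambda$,
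\begin{gather}
N_\mu Y_{\mu\nu}+Y_{\mu\nu}N_\mu=Y_{\mu\nu},\qquad
Y_{\mu\nu}^2=(N_\mu-N_\nu)^2,\label{y1}\\
Y_{\mu\nu}Y_{\nu\lambda}+Y_{\nu\lambda}Y_{\mu\nu}=(1-2N_\nu)Y_{\mu\lambda}.\label{y2}
\end{gather}
Put $E_{\mu\mu}=N_\mu$ and $E_{\mu\nu}=N_\mu Y_{\mu\nu}$. By (\ref{y1}),
$E_{\mu\nu}$ maps the eigenspace $(N_\mu,N_\nu)=(0,1)$ isometrically onto the
eigenspace $(1,0)$, and vanishes on the other three. Hence
\[
E_{\mu\nu}^\dagger=E_{\nu\mu},\quad Y_{\mu\nu}=E_{\mu\nu}+E_{\nu\mu},\quad
[E_{\mu\nu},E_{\nu\mu}]=N_\mu-N_\nu,
\]
\[
[N_\mu,E_{\mu\nu}]=E_{\mu\nu}=-[N_\nu,E_{\mu\nu}],\quad
E_{\mu\nu}E_{\mu\lambda}=E_{\nu\mu}E_{\lambda\mu}=0 .
\]
The part of (\ref{y2}) which raises $N_\mu$ and lowers $N_\lambda$ is
\[
E_{\mu\nu}E_{\nu\lambda}+E_{\nu\lambda}E_{\mu\nu}=(1-2N_\nu)E_{\mu\lambda}.
\]
On the range of the first term $N_\nu=0$, and on the range of the second
$N_\nu=1$. Multiplying by $1-2N_\nu$ we obtain
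$[E_{\mu\nu},E_{\nu\lambda}]=E_{\mu\lambda}$.

These are all the commutation relations of $gl(n)$, and the representation is
unitary for $u(n)$. Its weights lie in $\{0,1\}^n$. So each irreducible summand
has a highest weight $(1,\dots,1,0,\dots,0)$ and is some $\Lambda^k$, with
$E_{\mu\nu}=\eps(e_\mu)\iota(e_\nu)$. It remains to note that
$N(p)=\sum p_\mu p_\nu E_{\mu\nu}$. $\square$

\medskip
Thus $N=0$ on $V_0$, and $V_n$ is the common kernel of all $\beta(p)$. In any
frame the subspaces $e_I\otimes F_{|I|}$ are the joint eigenspaces of the
$N_\mu$, so their projectors belong to $\cA$. We also need two facts about forms.

\medskip
{\bf Lemma 4.} {\it Let $j\ge1$ and let $X$ be a vector space.

(i) If $u:\mathbb R^n\times\Lambda^j\to X$ is bilinear and $u(p,p\wedge y)=0$ for
all $p,y$, then $u(p,x)=\varphi(p\wedge x)$ for a linear map
$\varphi:\Lambda^{j+1}\to X$.

(ii) If $\psi:\Lambda^j\to\Lambda^r\otimes X$ is linear and
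$p\wedge\psi(p\wedge y)=0$ for all $p,y$, then $\psi(x)=x\wedge\omega$ for some
$\omega\in\Lambda^{r-j}\otimes X$. In particular $\psi=0$ if $r<j$.}

{\it Proof.} (i) The expression $u(p,q_1\wedge\dots\wedge q_j)$ is alternating in
all $j+1$ vectors.

(ii) Since $e_\mu\wedge\psi(e_I)=0$ for $\mu\in I$, we have
$\psi(e_I)=\sum_L e_I\wedge e_L\otimes t_{I,L}$, summed over the sets $L$ of size
$r-j$ disjoint from $I$. Polarization gives
\[
e_\mu\wedge\psi(e_\nu\wedge e_J)+e_\nu\wedge\psi(e_\mu\wedge e_J)=0 .
\]
Hence $t_{J\cup\{\mu\},L}=t_{J\cup\{\nu\},L}$ whenever $J$, $L$, $\{\mu\}$,
$\{\nu\}$ are disjoint. Any two $j$-subsets of $L^c$ are connected by such
exchanges. So $t_{I,L}=t_L$, and $\omega=\sum e_L\otimes t_L$. $\square$

\section{Wave equations with a finite set of products}

A system defines the equation
\begin{equation}\label{eq}
(\beta_\mu\partial_\mu+m)\Psi=0,\qquad x_n=it .
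\end{equation}
Passing to another signature multiplies some $\beta_\mu$ by $i$, which does not
affect finiteness of the set of words. We consider the following requirements:
\begin{enumerate}
\item The system is Hermitian.
\item It is covariant: there is a representation $J_{\mu\nu}$ of $so(n)$ on $V$
with $[J_{\mu\nu},\beta_\lambda]=\delta_{\nu\lambda}\beta_\mu-\delta_{\mu\lambda}\beta_\nu$.
Since $V$ is complex and finite-dimensional, this is the usual Lorentz
covariance of (\ref{eq}).
\item The words in some frame form a finite set.
\end{enumerate}

{\bf Theorem.} {\it For a Hermitian system with $n\ge2$ the following are
equivalent.

(a) Requirements 2 and 3 hold.

(b) The words in every frame form a finite set.

(c) Condition {\rm(P)} holds.

(d) The system is a direct sum of zero systems and of systems from this list:
\begin{itemize}
\item the irreducible Clifford systems;
\item $L[a,b]$ with $0\le a<b$ and $a+b<n$;
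\item $L^+[a,n-a]$ and $L^-[a,n-a]$ with $1\le a<n/2$.
\end{itemize}
The members of the list are irreducible and pairwise inequivalent. Their number
is $n^2/4+n-1$ for even $n$ and $(n^2-1)/4+n+1$ for odd $n$.}

\medskip
{\it Proof.} The last two sentences follow from Lemma 1 and a direct count.

(d)$\Rightarrow$(a). Clifford systems are covariant and generate finite groups.
Ladders are covariant under the natural action of $SO(n)$, and their words send
each $e_I$ to zero or to some $\pm e_K$. Both properties pass to $L^\pm$ and to
direct sums.

(a)$\Rightarrow$(b). Up to the sign of one vector, any two frames differ by a
rotation. By covariance their words are conjugate up to signs.

(b)$\Rightarrow$(c). If $w$ is a word, so is $w^\dagger w$. A nonnegative matrix
with finitely many distinct powers is a projector.

(c)$\Rightarrow$(d). A Hermitian system is an orthogonal sum of irreducible ones,
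and these inherit (P). So let the system be irreducible and nonzero. Then
$V_n=0$. If $V=V_0$, it is Clifford. Otherwise fix $k$ with $1\le k\le n-1$ and
$F:=F_k\ne0$. We shall construct a nonzero intertwiner $L[k,j]\to V$ for some
$j>k$. Then $V$ is a constituent of $L[k,j]$, and Lemma 1 finishes the proof.

\medskip
{\bf Step 1. Climbing the ladder.} Let $\varphi_k:\Lambda^k\otimes F\to V$ be the
isometry onto $V_k$ from Lemma 3, and let $\varphi_{k-1}=0$. We say that
{\it stage $j$} is reached if there are linear maps
$\varphi_i:\Lambda^i\otimes F\to V$, $k<i\le j$, such that
\begin{align}
&\beta(p)\varphi_i=\varphi_{i+1}\eps(p)+\varphi_{i-1}\iota(p) &&(k\le i<j),\label{A}\\
&\varphi_i(\Lambda^i\otimes F)\subset V_0 &&(k<i<j).\label{B}
\end{align}
By Lemma 3, $\beta(p)\varphi_k(p\wedge y)=0$. So Lemma 4(i) gives $\varphi_{k+1}$,
and stage $k+1$ is reached.

Suppose that stage $j$ is reached. Let $|p|=1$, and let
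$y\in\Lambda^{j-1}\otimes F$ satisfy $\iota(p)y=0$. Then $N(p)\varphi_{j-1}(y)=0$,
by (\ref{B}) if $j-1>k$ and by Lemma 3 if $j-1=k$. Also
$\varphi_j(p\wedge y)=\beta(p)\varphi_{j-1}(y)$ by (\ref{A}). Consequently
\begin{equation}\label{C}
\beta(p)\varphi_j(p\wedge y)=\varphi_{j-1}(y),\quad
N(p)\varphi_j(p\wedge y)=0,\quad
\|\varphi_j(p\wedge y)\|=\|\varphi_{j-1}(y)\| .
\end{equation}
Every multiple of $p$ can be written as $p\wedge y$ with such a $y$. Thus
$\beta(p)\varphi_j-\varphi_{j-1}\iota(p)$ vanishes on the multiples of $p$. By
Lemma 4(i) there is a map $\varphi_{j+1}$ for which (\ref{A}) holds also with
$i=j$. If $j=n$, then $\varphi_{j+1}=0$, and for any nonzero $f\in F$ the maps
$x\mapsto\varphi_i(x\otimes f)$ form the required intertwiner.

From now on $j\le n-1$. In any frame take disjoint sets $I,D$ with $|I|=k$ and
$|D|=j-k$, and put $w_D=\prod_{\mu\in D}\beta_\mu$, in increasing order. This word
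has length at most $n-2$. Applying (\ref{A}) and (\ref{C}) at each stage gives
\begin{equation}\label{D}
w_D\varphi_k(e_I\otimes f)=\pm\varphi_j(e_{I\cup D}\otimes f),\qquad
\|\varphi_j(e_{I\cup D}\otimes f)\|=\|f\| .
\end{equation}

{\bf Step 2. The components of $\varphi_j$ outside $V_0$.} For $1\le r\le n-1$ let
$\theta_r:V\to\Lambda^r\otimes F_{n-r}$ be the projection onto $V_{n-r}$ followed
by $R\otimes1$. By (\ref{R}), $\theta_rN(p)=\iota(p)\eps(p)\theta_r$. The second
equality in (\ref{C}) gives $p\wedge\theta_r\varphi_j(p\wedge y)=0$. By Lemma
4(ii), $\theta_r\varphi_j=0$ for $r<j$. For $r=j+s$, $s\ge0$, the same lemma gives
\begin{equation}\label{T}
\theta_r\varphi_j(x\otimes f)=\sum_{|L|=s}(x\wedge e_L)\otimes T(e_L)f .
\end{equation}
Here $T:\Lambda^s\to\operatorname{Hom}(F,F_{n-r})$ is linear and does not depend
on the frame. Let $E_I$ project onto $\varphi_k(e_I\otimes F)$, and let $Q_K$,
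$|K|=r$, project onto $\theta_r^\dagger(e_K\otimes F_{n-r})$. Both belong to $\cA$.
Identify their ranges with $F$ and $F_{n-r}$. By (\ref{D}) and (\ref{T}),
\begin{equation}\label{block}
Q_Kw_DE_I=\pm T(e_L)\qquad\text{if } K=I\sqcup D\sqcup L .
\end{equation}

We claim that $T=0$ if $s\ge1$. Take a set $L_0$ of $s-1$ indices and two further
indices $\mu,\nu$. Put $L=L_0\cup\{\mu\}$ and $L'=L_0\cup\{\nu\}$. Since
$j+s+1=r+1\le n$, we can choose $I$ and $D$ disjoint from each other and from
$L\cup L'$. Apply (\ref{o2}) and (\ref{block}) to $K=I\cup D\cup L$ and
$K'=I\cup D\cup L'$. This gives $T(e_L)T(e_{L'})^\dagger=0$.

Next, since $k\ge1$, we can choose a subset $J\subset I$ of size $k-1$. The set
$J\cup D\cup L\cup L'$ has the two decompositions
\[
(J\cup\{\nu\})\sqcup D\sqcup L=(J\cup\{\mu\})\sqcup D\sqcup L' .
\]
So (\ref{o1}) and (\ref{block}) give $T(e_L)^\dagger T(e_{L'})=0$.

The frame was arbitrary. Thus $t(p)=T(e_{L_0}\wedge p)$ satisfies
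\[
t(p)t(q)^\dagger=0,\qquad t(p)^\dagger t(q)=0
\]
for every orthonormal pair $p,q$ orthogonal to the $e_\lambda$, $\lambda\in L_0$.
The second relation, applied also to the pair $(p\pm q)/\sqrt2$, gives
$t(p)^\dagger t(p)=t(q)^\dagger t(q)$. Then
\[
t(p)t(p)^\dagger t(p)=t(p)t(q)^\dagger t(q)=0 .
\]
Hence $t(p)=0$, and the claim is proved.

\medskip
{\bf Step 3. The end of the ladder.} Only $r=j$ remains, and
$\theta_j\varphi_j=1\otimes T$ with a single operator $T:F\to F_{n-j}$. If $T=0$,
the range of $\varphi_j$ lies in $V_0$, and stage $j+1$ is reached.

Let $T\ne0$. By (\ref{block}) and Lemma 2, $T$ is a partial isometry. Choose $f$
with $\|Tf\|=\|f\|=1$. By (\ref{D}) the unit vectors $\varphi_j(e_K\otimes f)$ have
no component in $V_0$. So $\varphi_j(x\otimes f)=\theta_j^\dagger(x\otimes Tf)$ for
all $x\in\Lambda^j$. If $|p|=1$ and $\iota(p)x=0$, this vector is fixed by $N(p)$,
and hence killed by $\beta(p)$. Now (\ref{A}) with $i=j$ gives
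$\varphi_{j+1}((p\wedge x)\otimes f)=0$. Such forms $p\wedge x$ span
$\Lambda^{j+1}$. Therefore the maps $x\mapsto\varphi_i(x\otimes f)$, $k\le i\le j$,
form a nonzero intertwiner $L[k,j]\to V$. The process stops at the latest when
$j=n$. $\square$

\medskip
{\bf Four generators.} Every system in the Theorem satisfies
$\beta(p)^3=|p|^2\beta(p)$. For $m\ne0$ equation (\ref{eq}) therefore implies
$(\partial_\mu\partial_\mu-m^2)\Psi=0$. Let $n=4$. On an irreducible system the
$J_{\mu\nu}$ are unique, by Schur's lemma and semisimplicity of $so(4)$. So the
spin is determined by the matrices $\beta_\mu$.

The states at rest with positive energy form the eigenspace $\beta_4=1$. In
$L[a,b]$ it consists of the forms $x+e_4\wedge x$ with
$x\in\bigoplus_{a\le j<b}\Lambda^j(\mathbb C^3)$. Degree $0$ gives spin $0$, and
degrees $1$ and $2$ give spin $1$. The complete list of nonzero irreducible
equations is as follows.
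\begin{enumerate}
\item The Dirac equation: 4 components, spin $1/2$.
\item $L[0,1]$, the scalar Duffin--Kemmer equation: 5 components, spin $0$.
\item $L^+[1,3]$, a Hagen--Hurley equation \cite{HH}: 7 components, spin $1$.
\item $L^-[1,3]$, its mirror image: 7 components, spin $1$.
\item $L[1,2]$, the vector Duffin--Kemmer equation: 10 components, spin $1$.
\item $L[0,2]$, the equation of a vector field without the Lorenz condition
(Stueckelberg's field): 11 components, spins $0,1$.
\item $L[0,3]$, the Dirac--K\"ahler equation with one scalar removed:
15 components, spins $0,1,1$.
\end{enumerate}
By part (c), any other nonzero irreducible Hermitian system has, in some frame,
a word of length at most four with a singular value different from $0$ and $1$.

\medskip
{\bf Finite groups.} If the words form a group, requirement 1 can be replaced by
reality of the masses $m/\lambda$, where $\lambda$ runs through the eigenvalues
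of $\beta_n$.

\medskip
{\bf Proposition.} {\it Let a covariant system, not assumed Hermitian, generate a
finite group in some frame. Then $\beta(p)^\dagger\beta(p)=|p|^2$ for a suitable
inner product. If the eigenvalues of $\beta_n$ are real, the system is Clifford.}

{\it Proof.} Choose an inner product invariant under the group. For $|p|=1$ the
matrix $\beta(p)$ is similar to $\beta_n$, so its eigenvalues have modulus one.
Schur's inequality gives $\tr\beta(p)^\dagger\beta(p)\ge\dim V$, with equality only
if $\beta(p)$ is unitary. The sum of these traces over a frame does not depend on
the frame, and for the given frame it equals $n\dim V$. So equality always holds.
A unitary matrix with real eigenvalues has square $1$. $\square$

\medskip
The anticommutation relations are thus derived from finiteness. After some
generators are multiplied by $i$, they define the groups $D_\gamma(I)$,
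$D_\gamma(II)$ of \cite{Ko} for $n=4$, and $\Delta_1,\Delta_2,\Delta_3$ for $n=5$.

In the other three groups of \cite{Ko} the fourth generator commutes with the
first three. Such generators cannot satisfy requirement 2, even after
multiplication by powers of $i$. Indeed, $\beta_4^2=\pm1$ and covariance give
$\beta(p)^2=\pm|p|^2$, and hence anticommutation. In an irreducible
representation of these groups with anticommuting first three generators, the
fourth is a scalar and the others are Pauli matrices up to phases. They belong
with the Weyl operators considered below.

\medskip
{\bf The fifth generator.} For $n=5$ the Theorem gives twelve systems. Their
composition in terms of four generators follows by separating the forms that
contain $e_5$:
\[
L[a,b]\ \longrightarrow\ L[a,\min(b,4)]\oplus L[\max(a-1,0),b-1].
\]
Denote the seven systems above by their dimensions, and the one-dimensional zero
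system by $\mathbf 1$. We obtain
\[
\begin{array}{lcl}
\text{system} & \text{dimension} & \text{composition}\\ \hline
\text{Clifford (two)} & 4 & \mathbf 4\\
L[0,1] & 6 & \mathbf 5+\mathbf 1\\
L^\pm[2,3] & 10 & \mathbf{10}\\
L^\pm[1,4] & 15 & \mathbf{15}\\
L[1,2] & 15 & \mathbf{10}+\mathbf 5\\
L[0,2] & 16 & \mathbf{11}+\mathbf 5\\
L[1,3] & 25 & \mathbf{11}+\mathbf 7^++\mathbf 7^-\\
L[0,3] & 26 & \mathbf{15}+\mathbf{11}\\
L[0,4] & 31 & \mathbf{15}+4\times\mathbf 4
\end{array}
\]
The three extensions found in \cite{Ko} are the signatures of the first row.

\medskip
{\bf Massless equations.} For an equation $B_\mu\partial_\mu\Psi=0$ the maps
$B(p):X\to Y$ may act between different Hilbert spaces. Let $n$ be even. Each
system $U$ in the list has a Hermitian involution $\tau_U$ which anticommutes
with all $\beta(p)$. It is the chirality for the Clifford system and the parity
of the degree for the others. Let $U_\pm$ be its eigenspaces.

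\medskip
{\bf Corollary.} {\it Let $n$ be even, and let the alternating products of the
$B_\mu$ and the $B_\nu^\dagger$ form a finite set in every frame. Then $B$ is an
orthogonal sum of zero maps and of maps $\beta(p):U_\pm\to U_\mp$, with $U$ in the
list of the Theorem.}

{\it Proof.} Apply the Theorem to $\beta(p)(x,y)=(B(p)^\dagger y,B(p)x)$ on
$X\oplus Y$. The involution $\tau=1_X\oplus(-1_Y)$ anticommutes with $\beta$. Since
$\tau_U$ is an equivalence between $\beta$ and $-\beta$ on $U$, $\tau$ preserves
each isotypic component $U\otimes W$. By Schur's lemma it equals
$\tau_U\otimes t$ there, with $t$ a Hermitian involution. Diagonalize $t$. $\square$

\medskip
For $n=4$ this gives fourteen operators. They include the two Weyl operators and
the two chiral halves of the Maxwell operator.

\medskip
{\bf The role of the requirements.} Requirement 1 can be stated without a metric.
{\it If $\beta_\mu^3=\beta_\mu$, the words form a finite set, and the idempotent
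words commute, then the system is Hermitian.} This is the usual unitarization of
a finite inverse semigroup \cite{Mu}, and we recall the argument. If $e$ is an
idempotent word, so is $e'=\beta_\mu e\beta_\mu$, and $e\beta_\mu=\beta_\mu e'$.
Hence $\beta_\mu$ either kills a joint eigenspace of the idempotent words or maps
it bijectively onto a joint eigenspace, with inverse $\beta_\mu$. These bijections
generate a finite groupoid. Average an inner product over it and make the
eigenspaces orthogonal. Then each $\beta_\mu$ is the orthogonal sum of a unitary
involution and zero.

None of the three requirements can simply be omitted.

Without requirement 1, take an irreducible Clifford system $\gamma$ on $S$ and a
root of unity $\zeta$. On $S\oplus(\mathbb C^n\otimes S)$ put
\[
\beta(p)s=p\otimes s,\qquad
\beta(p)(q\otimes s)=(p\cdot q)s+\tfrac12\zeta[\gamma(p),\gamma(q)]s .
\]
This system is covariant and satisfies $\beta(p)^3=|p|^2\beta(p)$. A word maps each
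block $S$ or $e_\mu\otimes S$ onto a single block, by an element of the finite
group generated by $\zeta$ and the $\gamma_\mu$. So the set of words is finite. But
$\beta_1\beta_2$ has the eigenvalues $\pm i\zeta$. As $\zeta$ varies, infinitely
many inequivalent composition factors occur. They are covariant too, because the
derivations $[J_{\mu\nu},\,\cdot\,]$ preserve the radical of the algebra generated
by the $\beta_\mu$ and are inner on each simple factor of the quotient.

Without requirement 2, take $n=7$ and $\beta(p)x=i\,p\times x$ on $\mathbb C^7$,
with the octonionic vector product. This system is Hermitian. In the standard
frame each $\beta_\mu$ sends a basis vector to zero or to $\pm i$ times a basis
vector, so the set of words is finite. Yet for $n=7$ every member of the list has
dimension at least $8$.

Without requirement 3, Bhabha's equations \cite{Bh} provide irreducible Hermitian
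covariant systems of arbitrarily high spin.

\begin{center}
\large\bf Conclusion
\end{center}

For Hermitian covariant equations, finiteness of the set of products can replace
all assumptions on commutation, invertibility and spin. Invertible matrices lead
to the Clifford relations. For singular matrices, the kernels of the $\beta(p)$
generate a representation of $gl(n)$ on exterior forms, and finiteness forces the
rest of the space to continue these forms to a ladder.

In four dimensions this leaves seven equations, none with spin above one, and the
Dirac equation is the only one with half-integer spin. The classification
concerns the matrices alone and does not assert that each equation has a definite
charge or energy. Outside the Hermitian class no finite list exists.

\begin{thebibliography}{99}
\bibitem{Ko} O.S. Kosmachev, ``Notes on the nature of so-called intrinsic
symmetries'', arXiv preprint (September 2007).
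\bibitem{Sa} N. Salingaros, ``Realization, extension, and classification of
certain physically important groups and algebras'', J. Math. Phys. {\bf 22},
p.226 (1981).
\bibitem{GH} H.M. Gastineau-Hills, ``Quasi Clifford algebras and systems of
orthogonal designs'', J. Austral. Math. Soc. A {\bf 32}, p.1 (1982).
\bibitem{Cu} H. Cuypers, ``Dynamical Lie algebras generated by Pauli strings and
quadratic spaces over $\mathbb F_2$'', arXiv:2603.08373 (2026).
\bibitem{Ke} N. Kemmer, ``The particle aspect of meson theory'', Proc. Roy. Soc.
A {\bf 173}, p.91 (1939).
\bibitem{Ka} E. K\"ahler, ``Der innere Differentialkalk\"ul'', Rend. Mat.
{\bf 21}, p.425 (1962).
\bibitem{Kr} S.I. Kruglov, ``Dirac--K\"ahler equation'', Int. J. Theor. Phys.
{\bf 41}, p.653 (2002).
\bibitem{GY} I.M. Gel'fand, A.M. Yaglom, Zh. Eksp. Teor. Fiz. {\bf 18}, p.703 and
p.1096 (1948) [in Russian].
\bibitem{Pl} V.A. Pletyukhov, ``Relativistic wave equations with extended set of
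the Lorentz group representations'', arXiv:1804.00556 (2018).
\bibitem{NR} M. Neal, B. Russo, ``Representation of contractively complemented
Hilbertian operator spaces and the Fock space'', arXiv:math/0410337 (2004);
``Classification of contractively complemented Hilbertian operator spaces'',
arXiv:math/0510323 (2005).
\bibitem{HW} P.R. Halmos, L.J. Wallen, ``Powers of partial isometries'', J. Math.
Mech. {\bf 19}, p.657 (1970).
\bibitem{PR} A.I. Popov, H. Radjavi, ``Semigroups of partial isometries'',
arXiv:1306.1973 (2013).
\bibitem{HH} C.R. Hagen, W.J. Hurley, ``Magnetic moment of a particle with
arbitrary spin'', Phys. Rev. Lett. {\bf 24}, p.1381 (1970).
\bibitem{Mu} W.D. Munn, ``Semiunitary representations of inverse semigroups'',
J. London Math. Soc. (2) {\bf 18}, p.75 (1978).
\bibitem{Bh} H.J. Bhabha, ``Relativistic wave equations for the elementary
particles'', Rev. Mod. Phys. {\bf 17}, p.200 (1945).
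\end{thebibliography}
\end{document}
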